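# Principal components remain optimal under arbitrary decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhadane, Wagner and Acharya proved that principal components optimize a linear autoencoder with dithered, quantized latents and a Schur-concave rate constraint. Their argument needs a linear decoder. For Gaussian sources we remove this restriction, for a class of Schur-concave penalties that includes both of their rate measures. Above an explicit rate, independent of the dimension, every optimal encoder is principal even when the decoder is an arbitrary measurable map. With a sufficient price per active latent, this holds for every covariance and every latent width. For white sources we prove optimality at all rates and for all interval quantizers, dithered or not. In the original linear model, we extend the recovery theorem to local minimizers and to repeated eigenvalues.

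## 1. Setting and known results

Let $X\in\mathbb R^d$ be centered, with covariance $K\succ0$ and eigenvalues $\sigma_1^2\ge\dots\ge\sigma_d^2$. Put $\sigma_j=0$ for $j>d$. An encoder $W\in\mathbb R^{d\times k}$ has latent covariance $G=W^\top KW$ and latent variances $y_i=G_{ii}$. After rounding with subtractive dither, the decoder observes
$$Y=W^\top X+U,$$
where $U$ is uniform on $[-\frac12,\frac12]^k$ and independent of $X$.

Call $W$ **principal** if, after permuting its columns, column $j$ is a multiple of $u_j$ for $j\le d$ and is zero for $j>d$. Here $(u_j)$ is some orthonormal basis with $Ku_j=\sigma_j^2u_j$.

The main theorem of [1] treats linear decoders, $k=d$, and a constraint $\rho(y)\le R$. If $\rho$ is Schur-concave, principal encoders are optimal. If $\rho$ is strictly Schur-concave and $K$ has simple spectrum, the nonzero columns of every global optimizer are eigenvectors. The theorem is applied there to two rates per latent:
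$$H(y)=h(\sqrt y\,\xi_1+U_1)\quad\text{(variable rate)},\qquad \tfrac12\log(1+\gamma y),\ \gamma>24\quad\text{(fixed rate)}.$$
Here $\xi_1$ is standard normal, $h$ is differential entropy, and logarithms are natural.

The other exact results known to me also restrict the decoder.

- Lee and Petersen [2] and Akyol and Rose [3] treat linear decoding with additive noise and with dither, respectively.
- Goyal, Zhuang and Vetterli [4] treat Gaussian sources at all rates, with orthogonal transforms and componentwise dequantization.
- Bao et al. [5] classify the local minima of linear autoencoders under nonuniform weight decay.
- Shevchenko et al. [6] treat a common odd activation and a linear decoder. In particular, $k\le d$ sign bits of a standard Gaussian then explain variance at most $2k/\pi$.

For arbitrary decoders and Gaussian sources, the classical finite-rate guarantee is approximate. Entropy-coded dithered quantization of the principal components is within $\frac12\log_2(2\pi e/12)\approx0.25$ bit per latent of the optimum [7, 8].

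Nonlinear decoding can help substantially (see [9]), and the theorem of [1] does not extend verbatim. Take $k=d=4$, $K=\operatorname{diag}(1,\varepsilon,\varepsilon,\varepsilon)$, and the constraint $\sum y_i\le1$. Send four copies of $X_1/2$ and decode by the midrange. The error on $X_1$ is $1/15$. By (3) below, every principal encoder leaves error at least $1/13.2$ on $X_1$. So for small $\varepsilon$, no principal encoder is optimal.

## 2. New results

Except in Theorem 5, $X$ is Gaussian and the decoder is unrestricted. The distortion is therefore
$$D(W)=\mathbb E\|X-\mathbb E[X\mid Y]\|^2 .$$
Define the error and the **gain** of a single latent by
$$m(y)=\mathbb E\operatorname{Var}(\xi_1\mid\sqrt y\,\xi_1+U_1),\qquad \ell(y)=-\log m(y).$$
The function $\ell$ is an increasing bijection of $[0,\infty)$ (Section 3), and we apply it to vectors coordinatewise. Write a penalty as $\rho(y)=\Phi(\ell(y))$. Call it **$(L,B)$-admissible** if:

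- **(A1)** On $[\log4,\infty)^k$, $\Phi$ is Schur-concave, and is strictly increasing and $L$-Lipschitz in each coordinate.
- **(A2)** $\rho(y')-\rho(y)\le4B\sum_i(y_i'-y_i)$ whenever $y_i'\ge\max(y_i,\frac14)$ for all $i$.

**Theorem 1 (arbitrary decoders).** In each of the following problems, every nonprincipal encoder is strictly worse than some principal encoder.

(a) Minimize $D(W)+\rho(y)$, where $\rho$ is $(L,B)$-admissible, $k\le d$, and $\sigma_k^2>176L+8B$.

(b) Minimize $D(W)+\sum_if(y_i)+c\,\#\{i:y_i>0\}$, with $K$, $d$ and $k$ arbitrary. Here $f\ge f(0)=0$, the sum $\sum_i f(y_i)$ is $(L,B)$-admissible for every number of terms, and $c>176L+8B$.

**Corollary 2.** Let $\lambda>0$. The conclusion of (a) holds if $\sigma_k^2\ge T$, and that of (b) holds if $c\ge T$, in both of these cases:

| Penalty | Threshold $T$ |
|---|---|
| $\lambda\sum_iH(y_i)$ | $110\lambda$ |
| $\frac\lambda2\sum_i\log(1+\gamma y_i)$, with $\gamma\ge24$ | $\lambda\,(137+4\log(1+\gamma/4))$ |

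At the first threshold, the weakest latent of the optimal encoder carries about 4.15 bits.

Theorem 1 rests on a majorization inequality for nonlinear estimation. For a $k\times k$ matrix $G\succeq0$ and $\xi\sim N(0,I_k)$, let
$$M(G)=\mathbb E\operatorname{Cov}(\xi\mid G^{1/2}\xi+U).$$
Let $a_1\ge\dots\ge a_k\ge0$ be the eigenvalues of $-\log M(G)$. Write $S_p(x)$ for the sum of the $p$ smallest entries of $x$.

**Theorem 3.** Let $y$ be the diagonal of $G$.

(a) If $G\succeq I/6$, then $S_p(a)\le S_p(\ell(y))$ for all $p$. In particular $\det M(G)\ge\prod_im(y_i)$, with equality only for diagonal $G$.

(b) Suppose $G$ has $n$ eigenvalues below $\frac14$. Raise them to $\frac14$, obtaining $G'$ with diagonal $y'$. Then, for all $p$,
$$S_p(a)\le S_p(\ell(y'))+19n,\qquad\text{and}\qquad S_n(a)\le n\log(8\pi e/9).$$

The error in (b) depends on $n$ and not on $k$. This is why Theorem 1 is dimension-free.

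An **interval quantizer** reports the interval containing its input, for a locally finite set of thresholds.

**Theorem 4 (explained variance is subadditive).** Let $\zeta\sim N(0,I_d)$ and $Q_i=q_i(v_i\cdot\zeta)$, for any vectors $v_1,\dots,v_k$ and any interval quantizers $q_i$. Then
$$\mathbb E\|\mathbb E[\zeta\mid Q_1,\dots,Q_k]\|^2\le\sum_i\mathbb E\|\mathbb E[\zeta\mid Q_i]\|^2 .$$

Orthogonal $v_i$ give equality. Thus the bound $2k/\pi$ of [6] holds for every decoder. Conditioning on the dither gives
$$D(W)\ge\operatorname{tr}K-\sigma_1^2\sum_i(1-m(y_i)).$$
Hence, if $\sigma_1=\dots=\sigma_k$, principal encoders are optimal at every rate and for every penalty on $y$.

The last theorem returns to the model of [1], with any source, any white noise of positive variance, and linear decoders. Let $D_{\rm lin}(W)$ be the least distortion in that model.

**Theorem 5 (local minimizers).** Let $K\succ0$ and $k$ be arbitrary, and let $\rho$ be strictly Schur-concave. Every local minimizer of $D_{\rm lin}+\rho$ is principal. If $\rho$ is continuous, every local minimizer of $D_{\rm lin}$ subject to $\rho\le R$ is also principal.

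**Scope.** The constants are not optimized. I do not settle the arbitrary-decoder problem for the pure rate penalties below the stated thresholds, except when $\sigma_1=\dots=\sigma_k$.

## 3. Preliminaries

For a subspace $\mathcal S$, write $x_{\mathcal S}$ for the projection of a vector and $A_{\mathcal S}$ for the compression of a matrix, both in orthonormal coordinates. Put
$$Z=G^{1/2}\xi,\qquad Y=Z+U,\qquad M=M(G),\qquad F=\mathbb E\operatorname{Cov}(U\mid Y)=G^{1/2}MG^{1/2}.$$
The posterior of $\xi$ has a density, so $M\succ0$. Comparison with linear and constant estimators gives
$$M\preceq(I+12G)^{-1},\qquad F\preceq I/12.\tag{1}$$

If $A=\mathbb E\operatorname{Cov}((\eta_1,\eta_2)\mid Y)\succ0$, then
$$A_{11}-A_{12}A_{22}^{-1}A_{21}\succeq\mathbb E\operatorname{Cov}(\eta_1\mid Y,\eta_2).\tag{2}$$
Indeed, the left side is the error covariance of the estimator $\hat\eta_1+A_{12}A_{22}^{-1}(\eta_2-\hat\eta_2)$, where hats denote means given $Y$.

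We use the standard fact that *a log-concave density $f$ on a unit interval has variance at most $1/12$*. To see it, choose $f_0\propto e^{2xu}$ on that interval with the same mean. The set $\{f>f_0\}$ is an interval, so $f$ has no larger variance than $f_0$. The variance of $f_0$ is $\frac14(x^{-2}-\sinh^{-2}x)\le\frac1{12}$.

**Lemma 6.** If $G\succeq tI$ with $t>0$, then $F^{-1}\preceq(12+\frac6{5t})I$. In particular,
$$m(y)\ge(12y+6/5)^{-1}.\tag{3}$$

*Proof.* We use a weighted van Trees argument. Let $\Gamma=G^{-1}$ and $w(u)=6(\frac14-u^2)$. Under the uniform law, $\mathbb Ew=1$, $\mathbb Ew^2=\frac65$ and $\mathbb Ew'^2=12$. Put
$$\Psi_i=w'(U_i)+w(U_i)(\Gamma Z)_i.$$
Inside the cube, the posterior density of $U$ has logarithmic gradient $\Gamma Z$. Since $w(\pm\frac12)=0$, integration by parts gives $\mathbb E[\Psi\mid Y]=0$. Independence gives
$$\mathbb E\,\Psi U^\top=-I,\qquad\mathbb E\,\Psi\Psi^\top=12I+\Gamma+\tfrac15\operatorname{diag}\Gamma .$$
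Thus $\mathbb E\,\Psi(U-\hat U)^\top=-I$, and Cauchy–Schwarz yields $F^{-1}\preceq\mathbb E\,\Psi\Psi^\top$. ∎

**The scalar channel.** Let $C=\operatorname{Var}(\xi_1\mid\sqrt y\,\xi_1+U_1)$, so that $m=\mathbb EC$. As the variance of a truncated standard normal, $C$ lies in $(0,1)$. Also $V=yC$ is the posterior variance of $U_1$, so $C\le1/(12y)$.

View $U_1$ as a signal in Gaussian noise, with signal-to-noise ratio $s=1/y$. The derivative formulas of Guo, Wu, Shamai and Verdú [10] state that
$$\tfrac d{ds}\mathbb EV=-\mathbb EV^2,\qquad\tfrac d{ds}\mathbb EV^2=\mathbb E(\mu_3^2-2V^3),$$
where $\mu_3$ is the posterior third central moment. Writing a dot for $y\,d/dy$, we obtain
$$\dot m=\mathbb EC^2-m,\qquad(\mathbb EC^2)^{\cdot}\le2\mathbb EC^3-2\mathbb EC^2.\tag{4}$$
Therefore
$$0<\dot\ell\le1,\qquad\dot\ell\ge1-\frac1{12y}.\tag{5}$$
As $y\to0$, the truncation interval expands to $\mathbb R$ almost surely, so $m\to1$. As $y\to\infty$, $m\to0$. Hence $\ell$ is an increasing bijection of $[0,\infty)$.

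**Lemma 7.** Let $J$ be a set of $p$ indices, and let $\tilde G=\operatorname{Cov}(Z_J\mid Z_{J^c})$. Then
$$S_p(a)\le-\log\det M(\tilde G).$$
Moreover $\tilde G_{jj}\le y_j$, and for every $t$, the matrix $\tilde G$ has no more eigenvalues below $t$ than $G$ has.

*Proof.* Let $v_i$ be the columns of $G^{1/2}$, and let $\mathcal E=\{v_i:i\notin J\}^\perp$. Choose a $p$-dimensional subspace $\mathcal S\subseteq\mathcal E$ containing the projections onto $\mathcal E$ of the $v_j$, $j\in J$. These projections have Gram matrix $\tilde G$.

If $\xi_{\mathcal S^\perp}$ is revealed, the error covariance of $\xi_{\mathcal S}$ becomes orthogonally equivalent to $M(\tilde G)$. So $\det M_{\mathcal S}\ge\det M(\tilde G)$. By interlacing, the product of the $p$ largest eigenvalues of $M$ is at least $\det M_{\mathcal S}$. This proves the first claim.

The other claims follow from $x^\top\tilde Gx=\min_z(x,z)^\top G(x,z)$. The minimizing $z$ can be chosen linear in $x$. So a subspace on which $\tilde G-tI$ is negative definite lifts to one of the same dimension on which $G-tI$ is negative definite. ∎

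## 4. Proof of Theorem 3(a)

Let $\tau_i=1/(G^{-1})_{ii}\le y_i$. This is the variance of $Z_i$ given the other coordinates $Z_{-i}$. By (2),
$$1/(F^{-1})_{ii}\ge\mathbb E\operatorname{Var}(Z_i\mid Y,Z_{-i})=\tau_i\,m(\tau_i).$$
Hadamard's inequality for $F^{-1}$ then gives $\det F\ge\prod_i\tau_im(\tau_i)$.

Put $\omega(x)=\log x+1/(12x)$. Since $\sum_i1/\tau_i=\operatorname{tr}G^{-1}$,
$$-\log\det M=\log\det G-\log\det F\le\operatorname{tr}\omega(G)+\sum_i(\ell-\omega)(\tau_i).$$
By (5), $\ell-\omega$ is nondecreasing, so we may replace each $\tau_i$ by $y_i$.

The function $\omega$ is strictly concave on $[\frac16,\infty)$. Jensen's inequality gives $\omega(G)_{ii}\le\omega(y_i)$, with equality for all $i$ only if $G$ is diagonal. Therefore
$$-\log\det M(G)\le\sum_i\ell(y_i),\tag{6}$$
and the inequality is strict unless $G$ is diagonal.

For general $p$, apply Lemma 7 with $J$ indexing the $p$ smallest $y_i$. Then apply (6) to $\tilde G\succeq I/6$. ∎

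## 5. Proof of Theorem 3(b)

We will recover the original channel from the well-conditioned channel $G'$ by revealing $n$ linear functionals of the noise. The next lemma limits how much this can help. It uses two classical facts [11]. Marginals of log-concave functions are log-concave (Prékopa). A density $e^{-V}$ with $\nabla^2V\succeq\alpha I$ has Poincaré constant at most $1/\alpha$.

**Lemma 8.** Let $G'\succeq I/4$ and $Y'=G'^{1/2}\xi+U$. For every subspace $\mathcal S$ of dimension $p$,
$$h(U_{\mathcal S}\mid Y')\ge-\frac p2\log\frac43,\tag{7}$$
$$\mathbb E\big\|\mathbb E[U\mid Y',U_{\mathcal S}]-\mathbb E[U\mid Y']\big\|^2\le p\log2.\tag{8}$$

*Proof of (7).* We can generate $Y'$ by adding independent Gaussian noise to $Y^0=U+N/2$, where $N$ is standard normal. So it suffices to treat $Y^0$. Given $Y^0$, the coordinates of $U$ are independent, with entropies $h_i$, say.

The Zamir–Feder inequality [12] states that a linear image of independent variables has entropy at least that of the same image of independent Gaussians with matching entropies. Let $P$ be the projection onto $\mathcal S$. For each value of $Y^0$, the conditional entropy of $U_{\mathcal S}$ is thus at least
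$$\tfrac12\log\det\big(\operatorname{diag}(e^{2h_i})\big)_{\mathcal S}\ge\sum_iP_{ii}h_i,$$
where we used concavity of the logarithm. Finally, $\mathbb Eh_i=-I(U_i;Y_i^0)\ge-\frac12\log(1+\frac4{12})$ by the Gaussian capacity bound.

*Proof of (8).* Condition on $Y'$ throughout. The posterior of $U$, and each of its exponential tilts, has density on the cube proportional to
$$\exp(b\cdot u-\tfrac12u^\top\Gamma u),\qquad0\preceq\Gamma\preceq4I.$$

*Step 1: every such law has covariance at most $I/8$.* We use the decomposition of Bauerschmidt and Bodineau [13]. Let $A=(4I-\Gamma)^{1/2}$ and $\eta=AU+N$, with $N$ an independent standard normal vector.

Given $\eta$, the coordinates of $U$ are independent and log-concave. Their covariance $\Delta(\eta)$ is therefore at most $I/12$. The negative log-density of $\eta$ has Hessian $I-A\Delta A\succeq\frac23I$. The map $\eta\mapsto\mathbb E[U\mid\eta]$ has Jacobian $\Delta A$, of norm at most $\frac16$. The Poincaré inequality gives
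$$\operatorname{Cov}U\preceq\Big(\frac1{12}+\frac32\cdot\frac1{36}\Big)I=\frac I8 .$$
Since this holds for all tilts, $\bar U=U-\mathbb EU$ satisfies $\mathbb Ee^{\theta\cdot\bar U}\le e^{|\theta|^2/16}$ for every $\theta$.

*Step 2: the conditional means.* Let $f$ be the density of $U_{\mathcal S}$, and let $\chi(z)=\mathbb E[\bar U\mid U_{\mathcal S}=z]$. The function
$$f_\theta(z)=f(z)\,\mathbb E[e^{\theta\cdot\bar U}\mid U_{\mathcal S}=z]$$
is log-concave by Prékopa's theorem. By Jensen's inequality, $f_\theta\ge fe^{\theta\cdot\chi}$. For $z$ with $f(z)>0$, it follows that
$$2^pe^{|\theta|^2/16}\ge\int f_\theta\Big(\frac{z+z'}2\Big)dz'\ge\int_{f>0}\sqrt{\frac{f(z)}{f(z')}}\;e^{\theta\cdot(\chi(z)+\chi(z'))/2}f(z')\,dz'.$$
Apply Jensen's inequality again, using $\int\chi f=0$:
$$p\log2+\frac{|\theta|^2}{16}\ge\frac12\theta\cdot\chi(z)+\frac12\Big(\log f(z)-\int f\log f\Big).$$
Choose $\theta=4\chi(z)$ and integrate against $f(z)$. This gives $\int|\chi|^2f\le p\log2$. Averaging over $Y'$ proves (8). ∎

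Now let $\mathcal N$ be spanned by the eigenvectors of $G$ with eigenvalues below $\frac14$, and put $\mathcal R=\mathcal N^\perp$.

**Lemma 9.** We have
$$-\log\det M_{\mathcal N}\le n\log(8\pi e/9),\qquad-\log\det M(G)\le-\log\det M(G')+18n.$$

*Proof.* Define $Y$ and $Y'$ using the same $\xi$ and $U$. Then $Y_{\mathcal R}=Y'_{\mathcal R}$, and this vector is independent of $\xi_{\mathcal N}$. By the maximum-entropy property of Gaussians and (7),
$$-\tfrac12\log\det M_{\mathcal N}\le I(\xi_{\mathcal N};Y)=h(Y_{\mathcal N}\mid Y_{\mathcal R})-h(U_{\mathcal N}\mid Y_{\mathcal R})\le\frac n2\log\frac{2\pi e}3+\frac n2\log\frac43 .$$
This is the first claim.

For the second, put
$$F'=\mathbb E\operatorname{Cov}(U_{\mathcal R}\mid Y'),\qquad F''=\mathbb E\operatorname{Cov}(U_{\mathcal R}\mid Y',U_{\mathcal N}).$$
The pairs $(Y,\xi_{\mathcal N})$ and $(Y',U_{\mathcal N})$ determine each other. Using (2), the first claim, and $\pi e<9$, we get
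$$\det M(G)\ge8^{-n}\,\frac{\det F''}{\det G_{\mathcal R}}.$$
Fischer's inequality and (1) give
$$\det M(G')\le4^{-n}\,\frac{\det F'}{\det G_{\mathcal R}}.$$
Let $\theta_j\in(0,1]$ be the generalized eigenvalues of $F''$ relative to $F'$. Then
$$\log\frac{\det M(G')}{\det M(G)}\le n\log2-\sum_j\log\theta_j.\tag{9}$$
Lemma 6 gives $F'\succeq I/16.8$, and (8) gives $\operatorname{tr}(F'-F'')\le n\log2$. Hence
$$\sum_j(1-\theta_j)\le16.8\,n\log2.\tag{10}$$

It remains to control the very small $\theta_j$. Let $\mathcal H\subseteq\mathcal R$, of dimension $q$, be spanned by the generalized eigenvectors with $\theta_j<\frac12$. By (7),
$$\tfrac12\log\det(2\pi eF''_{\mathcal H})\ge h(U_{\mathcal H\oplus\mathcal N}\mid Y')-h(U_{\mathcal N}\mid Y')\ge-\frac{n+q}2\log\frac43-\frac n2\log\frac{2\pi e}{12}.$$
Since $F'\preceq I/12$, this implies
$$-\sum_{\theta_j<1/2}\log\theta_j\le-\log\det(12F''_{\mathcal H})\le(n+q)\log\frac{2\pi e}9\le(n+q)\log2 .$$
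Here $q\le2\sum_{\theta_j<1/2}(1-\theta_j)$. For $\theta\in[\frac12,1]$, we have $-\log\theta\le(2\log2)(1-\theta)$. So by (10), the right side of (9) is at most
$$\big(2\log2+33.6(\log2)^2\big)n\le18n.\qquad∎$$

We can now finish Theorem 3(b). The bound on $S_n(a)$ follows from the first claim of Lemma 9 and interlacing.

For the other bound, apply Lemma 7 with $J$ indexing the $p$ smallest $y_i'$. The matrix $\tilde G$ has at most $n$ eigenvalues below $\frac14$. Raising them to $\frac14$ gives a matrix with diagonal entries at most $y_j'+\varepsilon_j$, where $\varepsilon_j\ge0$ and $\sum\varepsilon_j\le n/4$. By Lemma 9 and (6),
$$S_p(a)\le18n+\sum_{j\in J}\ell(y_j'+\varepsilon_j)\le19n+\sum_{j\in J}\ell(y_j').$$
The last step uses $\ell'\le4$ on $[\frac14,\infty)$, which follows from (5). ∎

## 6. Proof of Theorem 1

**Reduction to gains.** If $k>d$, pad $X$ with zero coordinates. Write $X=K^{1/2}\zeta$ with $\zeta$ standard normal. Take a polar decomposition $K^{1/2}W=OG^{1/2}$, where $O$ has orthonormal columns $o_j$. Setting $\xi=O^\top\zeta$, Ky Fan's inequalities give
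$$D(W)=\operatorname{tr}K-\operatorname{tr}\big(O^\top KO\,(I-M)\big)\ge D_0(a):=\sum_{j\le k}\sigma_j^2e^{-a_j}+\sum_{j>k}\sigma_j^2.\tag{11}$$
For $k\le d$ and any $x\in[0,\infty)^k$, the principal encoder with gain $x_j$ on $u_j$ has distortion $D_0(x)$ and penalty $\Phi(x)$.

**Lemma 10.** Assume (A1). Let $x,b\in[\log4,\infty)^k$ and $\varepsilon\ge0$, and suppose $S_p(x)\le S_p(b)+\varepsilon$ for all $p$. Then $\Phi(x)\le\Phi(b)+L\varepsilon$. The inequality is strict if $\varepsilon=0$ and $S_k(x)<S_k(b)$.

*Proof.* Lower the entries of $x$ towards $\log4$, smallest first. Stop when a total of $\varepsilon$ has been removed or all entries equal $\log4$. This changes $\Phi$ by at most $L\varepsilon$, and the new vector has $S_p\le S_p(b)$ for all $p$.

Now raise its largest entry until its sum equals that of $b$. This does not decrease $\Phi$, and increases it strictly if the sums differed. The result majorizes $b$, so its value is at most $\Phi(b)$. ∎

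**Lemma 11.** Let $\rho$ be $(L,B)$-admissible and let $T>176L+8B$. Unless $G$ is diagonal with $G\succeq I/4$, there is a vector $a^*\ge a$ such that
$$\Phi(a^*)-\rho(y)<T\sum_j(e^{-a_j}-e^{-a_j^*}).\tag{12}$$
In the excluded case, $a^*=a$ makes both sides zero.

*Proof.* By (1), $a_j\ge\log4$ for $j\le k-n$. Also $\ell(y_i')\ge\log4$ for all $i$. If $n=0$, take $a^*=a$ and use Theorem 3(a) and Lemma 10.

If $n\ge1$, obtain $a^*$ by adding $3$ to each of the last $n$ entries of $a$. Then $a^*\in[\log4,\infty)^k$, and Theorem 3(b) gives $S_p(a^*)\le S_p(\ell(y'))+22n$. Since $\sum(y_i'-y_i)\le n/4$, Lemma 10 and (A2) give
$$\Phi(a^*)-\rho(y)\le(22L+B)n.$$
The bound on $S_n(a)$ and the AM–GM inequality give
$$\sum_j(e^{-a_j}-e^{-a_j^*})\ge(1-e^{-3})\frac{9n}{8\pi e}>\frac n8,$$
because $9(1-e^{-3})>8.55>\pi e$. These two bounds prove (12). ∎

**Part (a).** Suppose no principal encoder is strictly better than $W$. Apply Lemma 11 with $T=\sigma_k^2$, together with (11). It follows that $G$ is diagonal, $G\succeq I/4$, and $D(W)=D_0(a)$. Moreover, $a$ minimizes $D_0+\Phi$.

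Since $\sigma_k^2/4>L$, every $a_j$ exceeds $\log4$. Suppose $a_i=a_j$ and $\sigma_i>\sigma_j$. Moving a small amount of gain from $j$ to $i$ would decrease $D_0$ without increasing $\Phi$. So $\sigma_j$ is constant on each block of equal gains.

Order the columns so that $\ell(y_j)=a_j$. Equality in (11) and summation by parts give
$$\sum_{j\le p}o_j^\top Ko_j=\sum_{j\le p}\sigma_j^2$$
whenever $p$ ends a block. By the equality case of Ky Fan's inequality, $o_1,\dots,o_p$ then span an invariant subspace with eigenvalues $\sigma_1^2,\dots,\sigma_p^2$.

Each block therefore spans an invariant subspace on which $K$ is scalar. Thus $Ko_j=\sigma_j^2o_j$. Column $j$ of $W$ equals $\sqrt{y_j}\,K^{-1/2}o_j$, so $W$ is principal.

**Part (b).** Delete the zero columns, and let $k$ be the number remaining. If $\sigma_k^2\ge c$, use part (a).

Otherwise, take $a^*$ from Lemma 11 with $T=c$. Use the principal encoder with gain $a_j^*$ on each component with $\sigma_j^2\ge c$, and no other latents. Its $f$-penalty is at most $\Phi(a^*)$.

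Compare its distortion plus latent price with $D_0(a)+ck$. A retained component saves at least $c(e^{-a_j}-e^{-a_j^*})$. An omitted component $j\le k$ saves
$$c-\sigma_j^2(1-e^{-a_j})\ge ce^{-a_j}>c(e^{-a_j}-e^{-a_j^*}).$$
At least one component is omitted. By Lemma 11 and (11), this encoder is strictly better than $W$. ∎

## 7. Proof of Corollary 2

Both rates are concave functions $f(y)$ with $f(0)=0$. For $H$, concavity is shown in [1, Section 4]. Concavity gives (A2) with $B=\lambda f(\frac14)$. The maximum-entropy bound gives $H(\frac14)\le\frac12\log(2\pi e/3)<0.87$.

For (A1), it suffices to show that $df/d\ell$ is positive, bounded and nonincreasing where $m\le\frac14$. Put $\nu=12y$. In this range, (3) gives $\nu\ge14/5$. Define
$$v=\operatorname{Var}C,\qquad\kappa=\frac{m-\mathbb EC^2}{m(1-m)}=1-\frac v{m(1-m)}.$$
By (4), $\dot m=-\kappa m(1-m)$ and $\dot\ell=\kappa(1-m)$. From $C\le1/\nu$ and (3),
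$$\kappa\ge\frac{1-1/\nu}{1-m}\ge1-\frac{6/5}{\nu(\nu+1/5)}\ge\frac67 .$$

Next, (4) gives
$$\dot v\le-2v+2\,\mathbb E[(C-m)^2(C+m)]\le(-2+2/\nu+2m)\,v.$$
Also $(\log(m(1-m)))^{\cdot}=-\kappa(1-2m)\ge-(1-2m)$. Hence
$$(1-\kappa)^{\cdot}\le(2/\nu-1)(1-\kappa)\le0,$$
so $\kappa$ is nondecreasing.

*Variable rate.* De Bruijn's identity reads $\dot H=(1-m)/2$. So $dH/d\ell=1/(2\kappa)$, which is nonincreasing and at most $7/12$. Take $L=7\lambda/12$. Then $176L+8B<110\lambda$.

*Fixed rate.* Here
$$\frac{df}{d\ell}=\frac{\gamma y}{2(1+\gamma y)\,\kappa(1-m)}\le\frac79 .$$
Since $\gamma y\ge2\nu$,
$$\Big(\log\frac{df}{d\ell}\Big)^{\cdot}\le\frac1{1+\gamma y}-\kappa m\le\frac1{1+2\nu}-\frac6{7(\nu+6/5)}<0 .$$
Take $L=7\lambda/9$. Then $176L<137\lambda$ and $8B=4\lambda\log(1+\gamma/4)$. ∎

## 8. Proof of Theorem 4

Let $\varphi$ be the standard normal density. For an unnormalized density $f$ on $[\alpha,\beta]$ with mean $\bar z$, define
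$$\Lambda(f)=f(\alpha)(\bar z-\alpha)+f(\beta)(\beta-\bar z).$$
Terms at infinite endpoints are omitted.

**Lemma 12.** Let $w_1,\dots,w_N$ be upper semicontinuous log-concave functions from $[\alpha,\beta]$ to $[0,1]$. Suppose each has positive integral and $\sum_jw_j=1$ almost everywhere. Then $\sum_j\Lambda(\varphi w_j)\le\Lambda(\varphi)$.

*Proof.* We may assume the interval is bounded. The general case follows by truncating at $\pm t$, since the additional boundary terms are $O(t\varphi(t))$.

First let $f=e^{-V}$, where $V'$ is Lipschitz and $V''\ge1$ almost everywhere. Define the Stein kernel $\tau\ge0$ by
$$f(z)\tau(z)=\int_\alpha^z(\bar z-u)f(u)\,du .$$
It vanishes at both endpoints, and $\tau'-V'\tau=\bar z-z$. Consequently,
$$\Lambda(f)=-[f\tau']_\alpha^\beta,\qquad(f\tau')'=f\,(V''\tau-1).$$

Let $\psi_f$ be the unique minimizer of $\mathcal E_f(\psi)=\int f(\psi^2+\psi'^2)$ among $H^1$ functions equal to $1$ at both endpoints. It is nonnegative, since $|\psi_f|$ has the same energy. Testing its Euler equation against $\psi_f-1$ and against $\tau$ gives
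$$\mathcal E_f(\psi_f)=\int f\psi_f,\qquad\int f(\psi_f\tau+\psi_f'\tau')=0 .$$
Therefore
$$\Lambda(f)=-\int(f\tau'\psi_f)'=\mathcal E_f(\psi_f)-\int f\psi_f\,\tau\,(V''-1).$$
It follows that $\Lambda(\varphi)=\mathcal E_\varphi(\psi_\varphi)$, and that
$$\Lambda(f)\le\mathcal E_f(\psi_f)\le\mathcal E_f(\psi_\varphi).$$

The inequality $\Lambda(f)\le\mathcal E_f(\psi_\varphi)$ extends to $f=\varphi w_j$ by dominated convergence. Indeed, the Moreau envelopes of $-\log w_j$ are nonnegative and convex, have Lipschitz derivatives, and increase to $-\log w_j$ at every point.

Finally, $\mathcal E_f(\psi_\varphi)$ is linear in $f$. Summing over $j$ proves the lemma. ∎

We now prove the theorem. Discard zero vectors and normalize the others to unit length. Removing thresholds can only decrease the right side of the claimed inequality. So by martingale convergence, we may assume there are finitely many thresholds. For the same reason, we may delete duplicates and assume that all threshold hyperplanes are distinct.

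These hyperplanes cut $\mathbb R^d$ into convex cells $P$, which we take closed. Let $c_P$ be the Gaussian centroid of $P$. For a facet $E$ of $P$, let $s(E)$ be its Gaussian surface measure, $n_E$ its outward normal, and $x_E$ any point on it. The divergence theorem gives
$$\Pr(P)\,c_P=-\sum_Es(E)\,n_E.$$
Each facet belongs to two cells, with opposite normals, so the terms $s(E)\,n_E\cdot x_E$ cancel in pairs. Hence
$$\mathbb E\|\mathbb E[\zeta\mid Q_1,\dots,Q_k]\|^2=\sum_P\sum_Es(E)\,n_E\cdot(x_E-c_P).\tag{13}$$

Fix $i$ and an interval $[\alpha,\beta]$ of $q_i$. For each cell $P$ lying over this interval, put
$$w_P(z)=\Pr(\zeta\in P\mid v_i\cdot\zeta=z).$$
These functions satisfy the hypotheses of Lemma 12, with log-concavity given by Prékopa's theorem. The facets of $P$ that come from quantizer $i$ contribute exactly $\Lambda(\varphi w_P)$ to (13). Summed over the cells lying over $[\alpha,\beta]$, this is at most $\Lambda(\varphi|_{[\alpha,\beta]})$.

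By (13) applied to the single quantizer $q_i$, the sum of $\Lambda(\varphi|_{[\alpha,\beta]})$ over its intervals equals $\mathbb E\|\mathbb E[\zeta\mid Q_i]\|^2$. Summing over $i$ completes the proof. ∎

## 9. Proof of Theorem 5

Let $s^2$ be the noise variance. Put $V=K^{1/2}W/s$, with columns $v_i$, and $A=(I+VV^\top)^{-1}$. Then
$$D_{\rm lin}=\operatorname{tr}(KA),\qquad y_i=s^2|v_i|^2.$$

*The columns are orthogonal.* This step is a local form of the rotation argument in [1]. Suppose $v_i\cdot v_j\ne0$, with $i\neq j$ and $y_i\ge y_j$. A small rotation of these two columns, in the appropriate direction, increases $y_i$ and decreases $y_j$ by the same amount. It preserves $VV^\top$ and strictly decreases $\rho$. This contradicts local minimality in the penalized problem.

In the constrained problem, the rotation creates slack. By continuity, we can then multiply $V$ by $1+\varepsilon$ and remain feasible. This strictly decreases $D_{\rm lin}$, again a contradiction.

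*The nonzero columns are eigenvectors.* Moving $v_i$ on its sphere preserves $y$. So the gradient $-2AKAv_i$ is parallel to $v_i$. By orthogonality, $v_i$ is an eigenvector of $A$. Hence it is an eigenvector of $K$.

*They are the leading eigenvectors.* Complete the normalized nonzero columns to an orthonormal eigenbasis of $K$, and assign latent variance zero to the added vectors. Suppose two basis vectors $u,u'$ have eigenvalues $\sigma^2>\sigma'^2$, but $u$ has the smaller latent variance. Multiply $V$ on the left by a rotation through a small angle $\theta\ne0$ in their plane. This preserves $y$ and changes $D_{\rm lin}$ by
$$-\sin^2\theta\,(\sigma^2-\sigma'^2)\,(u^\top Au-u'^\top Au')<0,$$
a contradiction. Thus $W$ is principal. ∎
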